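\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\diam}{\operatorname{diam}}
\allowdisplaybreaks

\title{Exact Exponents and a Sharp Phase Transition for\\ User-Level Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under user-level local differential privacy, each of $n$ users holds $T$ observations and protects all of them with one budget $\alpha$. As $T$ grows, the minimax risk of mean estimation levels off at a value exponentially small in $n$. The exponent, and hence the location of this phase transition, has been known only up to constant factors.

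We show that every protocol for users who know the parameter exactly can be adapted to users who can only estimate it. This reduces the problem to the case $T=\infty$. We then find the exponent $E$ in closed form for every regular parameter space of dimension $d$ and every $\alpha\le d$. For $d\ge6$ the range extends to $\alpha\le(1+d/2)^2\log(1+d/2)$. For means, the risk is then of order $1/(nT)$ below the boundary $T=e^{nE+o(n)}$, and is $e^{-nE+o(n)}$ above it.

The formula is false for large $\alpha$, and our range is asymptotically the largest possible as $d\to\infty$. As $\alpha\to\infty$, the exponent is instead asymptotic to $4\alpha/(d+4+\sqrt{d^2+16})$.
\end{abstract}

\section{Introduction}

Local differential privacy (LDP) requires individuals to randomise their data before releasing them. At the user level, each individual holds $T$ observations and the guarantee covers the whole sample. Estimation in this model has been studied by \citet{Girgis}, \citet{Bassily}, \citet{ALS}, \citet{KBY} and \citet{Zhao}. For bounded data and moderate $T$, a group of $n$ users is about as informative as $nT$ individuals with one observation each.

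\citet{KBY} showed that this equivalence breaks down for large $T$. Their Theorem~1 bounds the risk at $T=\infty$ through covering numbers. For means in the Euclidean unit ball of $\mathbb R^d$, with $\alpha\le1$ and $n\alpha^2\gtrsim d\log(ed)$, their Theorem~6 gives
\begin{equation}\label{eq:old}
\frac{d}{nT\alpha^2}\vee e^{-Cn\alpha^2/d}\lesssim\Risk_{n,T,\alpha}\lesssim\frac{d\log^2(nT\alpha^2)}{nT\alpha^2}+e^{-cn\alpha^2/d},
\end{equation}
with analogues for $\alpha>1$ and for the cube. The constants $c$ and $C$ produced by the proofs differ by a factor of several hundred. For large $T$ the two sides of \eqref{eq:old} are therefore exponentially far apart, and the transition is placed only between $T=e^{cn\alpha^2/d}$ and $T=e^{Cn\alpha^2/d}$. The bounds of \citet{Zhao} also leave the constant in the exponent open. We know of no earlier result that identifies it for any $\alpha$ or $d$.

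When $T=\infty$, the problem is one of sending a parameter through a noisy channel with feedback, where the channel may be chosen afresh at each step subject to LDP. For a fixed channel without feedback, \citet{Merhav} bounds the error exponent in terms of the function $E_0$ of \citet{Gallager}, with a gap to what his codes achieve. With feedback, $E_0$ appears in the uncertainty-focusing bound of \citet{Sahai}, who attains that bound for erasure channels and for symmetric channels with positive zero-error capacity. No LDP channel can convey any message without error, so those constructions do not apply here.

\subsection{General Setup}

We use the model of \citet{KBY}. User $i\in[n]$ holds $T$ independent draws from an unknown $P\in\mathcal P$. Having seen the earlier outputs $z_{1:i-1}$, the user releases $Z_i$, drawn from a kernel $Q_i$ on a separable metric space. The kernels satisfy
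\[
Q_i(\cdot\mid x,z_{1:i-1})\le e^\alpha Q_i(\cdot\mid x',z_{1:i-1})\quad\text{for all samples }x,x'\text{ and all }z_{1:i-1}.
\]
The target $\theta(P)$ lies in a metric space $(\Theta,\rho)$. A \emph{protocol} consists of such kernels and an estimator $\hat\theta(Z_{1:n})\in\Theta$. The minimax risk $\Risk_{n,T,\alpha}$ is the infimum over protocols of $\sup_P\E\,\rho(\hat\theta,\theta(P))^2$. We write $\Risk_{n,\infty,\alpha}$ for the same quantity when every user holds $\theta\in\Theta$ itself, and we set
\[
\underline e=\liminf_{n\to\infty}-n^{-1}\log\Risk_{n,\infty,\alpha}.
\]
For mean estimation, $\mathcal P_d$ and $\mathcal P_d'$ are the classes of distributions on $[-1,1]^d$ and on the Euclidean unit ball, and $\rho$ is the Euclidean metric.

\subsection{Contributions}

\begin{itemize}
\item In Section~\ref{sec:inf} we sharpen the general infinite-$T$ bounds of \citet{KBY} for finite-dimensional parameter spaces. We obtain the exact exponent for $\alpha\le\alpha_d$, where $\alpha_d\ge d$ is explicit. We prove that the formula fails for large $\alpha$, and we find the asymptotic behaviour that replaces it.
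\item In Section~\ref{sec:fin} we transfer any infinite-$T$ protocol to finite $T$. For mean estimation this yields the exact exponential term in \eqref{eq:old} and the exact location of the transition when $\alpha\le\alpha_d$. It also gives the rate $1/(nT)$, without logarithms, up to that point.
\end{itemize}

\subsection{Notation}

Throughout, $d\in\mathbb N$ and $\alpha>0$ are fixed. The constants $c,C>0$ may depend on $\alpha$, on $\Theta$ and on the tuning parameters, but never on $n$ or $T$. We write $\B(x,\Delta)$ for a closed ball in $\Theta$, and $y_+=y\vee0$. \emph{Randomised response} \citep{Warner} on $N$ options reports the true option with probability $e^\alpha/(e^\alpha+N-1)$ and each other option with probability $1/(e^\alpha+N-1)$. Let
\[
r=\frac2d,\qquad s=\frac1{1+r},\qquad t=1-s,\qquad D=\frac1t=1+\frac d2 .
\]

\section{Infinite Observations per User: $T=\infty$}\label{sec:inf}

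We call a compact space $\Theta$ with more than one point \emph{$d$-regular} if it carries a probability measure $\mu$ with
\[
A^{-1}\Delta^d\le\mu(\B(x,\Delta))\le A\Delta^d\qquad\text{for all }x\in\Theta,\ 0<\Delta\le\diam\Theta,
\]
for some $A$. Examples are the cube and the ball in $\mathbb R^d$, the $d$-dimensional simplex, and the $d$-sparse vectors in a cube of any fixed dimension. Taking a maximal separated set shows that, for some $A'\ge1$ and all $\Delta\le R$,
\begin{equation}\label{eq:cover}
\B(x,R)\text{ is covered by at most }A'(R/\Delta)^d\text{ balls of radius }\Delta\text{ centred in it}.
\end{equation}

\subsection{General Minimax Rates}

For $p\in[0,1]$, put $K_p(w)=\log(1-p+pe^{\alpha w})$ and $E_p=K_p(1)-K_p(s)/s$. The first exponent that we need is
\begin{equation}\label{eq:E}
E=\max_pE_p=\alpha t+\log\frac{r^r(1-e^{-\alpha})^{1+r}}{(1+r)^{1+r}(1-e^{-\alpha s})(1-e^{-\alpha t})^r}.
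\end{equation}
For example, $E=2\log\cosh(\alpha/4)$ when $d=2$, and $E\sim\alpha^2/\{4(d+2)\}$ as $\alpha\to0$. The second exponent is $\alpha\beta$, where
\[
\gamma=\frac{\sqrt{d^2+16}-d}{4}\in(0,1),\qquad\beta=\frac{\gamma}{1+\gamma}=\frac4{d+4+\sqrt{d^2+16}}.
\]
These numbers satisfy
\begin{equation}\label{eq:ident}
\gamma=r(1-\gamma^2),\qquad\beta=r(1-\gamma),\qquad\beta^2-(1+2r)\beta+r=0,\qquad\beta<t<\gamma .
\end{equation}
Finally, let $\alpha_d=d$ for $d\le5$, and $\alpha_d=D^2\log D$ for $d\ge6$.

\begin{theorem}[Infinite-$T$ exponents]\label{thm:inf}
Let $\Theta$ be $d$-regular.

(i) If $\alpha\le\alpha_d$, then
\[
\Risk_{n,\infty,\alpha}=\exp\{-nE+o(n)\}.
\]

(ii) For all $\alpha>0$ and $n\ge1$,
\[
\Risk_{n,\infty,\alpha}\ge c\,\bigl(n^{-2/d}e^{-nE}\vee e^{-n\alpha\beta}\bigr).
\]
If $\alpha>(1+4/d)D^2\log(eD)$, then $\alpha\beta<E$, so the conclusion of (i) is false.

(iii) For all $\alpha>0$ we have $\underline e\ge\alpha\beta-\log\{C_\Theta(1+\alpha)\}$, where $C_\Theta$ depends only on $\Theta$. If $d\ge3$ and $\alpha\ge6\log(3/\beta)$, then also
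\[
\underline e\ge\alpha\beta-8e^{-(\gamma-t)\alpha}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:inf}. The bound involving $E$ adapts the argument behind the guessing inequality of \citet{Arikan}. The bound involving $\beta$ comes from a trade-off specific to privacy. If the early users reveal little, much remains to be learned. If they reveal a lot, they are also likely enough to point to a wrong place, and the later users cannot undo this in time.

\subsection{Estimation Procedures}

\subsubsection{Tree-Based Procedure}

Fix an integer $m\ge2$ and let $M=\lceil A'm^d\rceil$. By \eqref{eq:cover}, we can attach Borel sets, called cells, to the nodes of the infinite $M$-ary tree with three properties. The root has cell $\Theta$. The cells of the children of a node partition its cell, empty cells being allowed. Each cell at depth $h$ lies in a ball of radius $m^{-h}\diam\Theta$. The \emph{label} of $\theta$ at a node is $j\in[M]$ if $\theta$ lies in the cell of its $j$-th child, and is $0$ if $\theta$ is outside its cell.

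The parameters are $p\in(0,1)$, $\lambda\in(0,1/2)$, $u>0$ and two large constants $\Gamma,L\ge2$. Put $\nu=(1-\lambda)/\lambda>1$ and $\xi(z)=e^{\alpha sz-K_p(s)}$ for $z\in\{0,1\}$. Each node stores positive numbers $q_1,\dots,q_M,B,Y$, which determine
\[
S=B+\sum_{j=1}^M\frac{q_j^{1+u}}{M+q_j}.
\]
Here $q_j$ measures the evidence for child $j$, and $Y$ measures the evidence against the node itself. Initially every node has $q_j=1$, $S=2$ (which fixes $B\ge1$) and $Y=\Gamma2^\nu$.

\begin{algorithm}[\textsc{TreeSelect}]\label{alg:tree}
A pointer starts at the root. Until all $n$ users have responded, apply the first applicable rule at the current node.
\begin{enumerate}
\item \emph{Retreat.} If $Y\ge\Gamma S^\nu$, move to the parent. At the root, divide $Y$ by $\Gamma$ instead.
\item \emph{Descend.} If some $q_j\ge LM$, take the least such $j$. Divide $q_j$ by $L$, and increase $B$ so that $S$ is unchanged. Move to child $j$ and divide its $Y$ by $\Gamma$.
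\item \emph{Vote.} If $YS\le1$, the next user, with label $y$, releases independent bits $W_0,\dots,W_M$. The bit $W_y$ has mean $pe^{\alpha-K_p(1)}$ and the others have mean $p$. Multiply each $q_j$ by $\xi(W_j)$, and multiply $Y$ by $\xi(W_0)^{\lambda/s}$.
\item \emph{Check.} Otherwise the next user reports, by binary randomised response, whether their label is $0$. Multiply $Y$ by $e^{\alpha\lambda}$ if the answer is yes, and by $e^{-\alpha\lambda}$ if not.
\end{enumerate}
Return a point of the last non-empty cell on the path from the root to the pointer.
\end{algorithm}

A vote has density $e^{\alpha W_y-K_p(1)}$ with respect to a law that does not depend on $y$, so the procedure is $\alpha$-LDP. Votes use the unary encoding of \citet{Wang}. Backtracking on a tree follows \citet{Feige}, and the use of confirmation steps follows \citet{YI}. The point of the present design is that evidence against a node is gathered during the votes on its children, so that checks cost nothing in the exponent. To state the guarantee, let
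\[
\varphi_p(w)=e^{K_p(sw)-wK_p(s)},\qquad J(\lambda)=\log\frac{\cosh(\alpha/2)}{\cosh(\alpha/2-\alpha\lambda)}.
\]

\begin{proposition}\label{prop:tree}
Suppose that $p\in(0,1)$ and $0<\lambda<s\wedge\frac12$, and that
\begin{equation}\label{eq:cond}
J(\lambda)\ge E_p,\qquad\varphi_p(\lambda/s)\,\varphi_p(1+u)\le1\ \text{ for some }u>\frac{r\lambda^2}{1-\lambda}.
\end{equation}
Then Algorithm~\ref{alg:tree}, with suitable $\Gamma,L,m$, attains every exponent below $E_p$. In particular, $\underline e\ge E_p$.
\end{proposition}

\subsubsection{Zooming Procedure}

For large $\alpha$ we also use a private version of the zooming quantiser of \citet{BL}. Here $m=e^{\alpha\beta/2}$ and $k^*=\lceil\gamma^{-1}\log_2m\rceil$.

\begin{algorithm}[\textsc{Zoom}]\label{alg:zoom}
The state is a centre $x\in\Theta$ and a radius $R$, with $R=\diam\Theta$ initially. Each user in turn does the following, where $R_k=2^{k(1+\gamma)}R/m$.
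\begin{enumerate}
\item For $0\le k<k^*$, cover $\B(x,2^kR)$ by balls $\B(x',R_k)$ as in \eqref{eq:cover}. The pairs $(x',R_k)$ are the options of level $k$. The only option of level $k^*$ is $(x,R_{k^*})$.
\item If $\rho(\theta,x)\le2^kR$ for some $k<k^*$, take the least such $k$, and choose an option of level $k$ whose ball contains $\theta$. Otherwise choose the option of level $k^*$.
\item Report the choice by randomised response on all the options. The report is the new state.
\end{enumerate}
Return the final centre.
\end{algorithm}

\begin{proposition}\label{prop:zoom}
Algorithm~\ref{alg:zoom} has risk at most $(\diam\Theta)^2\{C_\Theta(1+\alpha)e^{-\alpha\beta}\}^n$.
\end{proposition}

\subsection{Discussion}

The thresholds in parts (i) and (ii) of Theorem~\ref{thm:inf} have ratio tending to one as $d\to\infty$. Moreover, $\gamma-t=D^{-2}\{1+O(1/D)\}$, so the last error term in (iii) is $O(1/d)$ for all $\alpha\ge\alpha_d$. Thus, as $d\to\infty$, the exponent equals $\min\{E,\alpha\beta\}$ up to an additive $O(1/d)$, uniformly over all $\alpha>0$. For each fixed $d$, it is asymptotic to $\alpha\beta$ as $\alpha\to\infty$.

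\section{Finite $T$ and Mean Estimation}\label{sec:fin}

\begin{theorem}\label{thm:mean}
Let $\mathcal P$ be $\mathcal P_d$ or $\mathcal P_d'$, and fix any $\alpha>0$ and $\varepsilon\in(0,1)$. For all $n,T\ge1$,
\[
c\Bigl\{\frac1{nT}+\Risk_{n,\infty,\alpha}\Bigr\}\le\Risk_{n,T,\alpha}\le C\Bigl\{\frac1{nT}+\Risk_{\lfloor(1-\varepsilon)n\rfloor,\infty,\alpha}\Bigr\}.
\]
\end{theorem}

Since $\varepsilon$ is arbitrary, combining this with Theorem~\ref{thm:inf} locates the transition.

\begin{corollary}[Sharp phase transition]\label{cor:phase}
Let $\mathcal P$ be $\mathcal P_d$ or $\mathcal P_d'$, and suppose that $n^{-1}\log T\to\tau\in[0,\infty]$. If $\alpha\le\alpha_d$, then
\[
\Risk_{n,T,\alpha}\asymp\frac1{nT}\quad\text{if }\tau<E,\qquad\qquad\Risk_{n,T,\alpha}=e^{-nE+o(n)}\quad\text{if }\tau\ge E .
\]
For general $\alpha$, the rate $1/(nT)$ holds if $\tau<\underline e$, and fails if $\tau>\min\{E,\alpha\beta\}$.
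\end{corollary}

\subsection{General Procedure}

With finite $T$, different users hold different estimates of $\theta$, and their votes may be split between neighbouring cells. \citet[Section~7]{KBY} ask for a general way around this. The following result provides one, at the price of a factor of order $n$ in the radius.

\begin{theorem}[From infinite to finite $T$]\label{thm:red}
Let $\Theta$ be totally bounded and let $\Phi\ge0$ be non-decreasing. Suppose that some infinite-$T$ protocol has $\sup_\theta\E\,\Phi(\rho(\hat\theta,\theta))\le\bar R$. Suppose also that a non-private estimator $\tilde\theta\in\Theta$, based on $T$ observations, satisfies $\mathbb P\{\rho(\tilde\theta,\theta(P))>\delta\}\le\eta$ for all $P\in\mathcal P$, where $\delta>0$. Then some user-level $\alpha$-LDP protocol satisfies
\[
\sup_{P\in\mathcal P}\E\,\Phi\Bigl(\bigl\{\rho(\hat\theta,\theta(P))-(2n+1)\delta\bigr\}_+\Bigr)\le\{1+\eta(e^\alpha-1)\}^n\bar R .
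\]
\end{theorem}

Let $U_i(x)=U_i(x;z_{1:i})$ be the expected loss $\Phi(\rho(\hat\theta,x))$ of the given protocol when the first $i$ outputs are $z_{1:i}$ and all later users hold $x$. Fix a finite $\delta$-net $\mathcal N$ of $\Theta$.

\begin{algorithm}[\textsc{Transfer}]\label{alg:red}
User $i$ computes their own estimate $\tilde\theta_i$ and finds the point $x_i\in\mathcal N\cap\B(\tilde\theta_i,2i\delta)$ that minimises $U_{i-1}$, breaking ties in a fixed order. The user then responds as in the given protocol with input $x_i$. The final estimator is unchanged.
\end{algorithm}

The users never need to agree on a point. The search radius grows just fast enough for each user's ball to contain the previous user's choice. Minimising a value function over a growing ball resembles the extremal shift of \citet{KS} in differential games.

\subsection{Procedure for Means}\label{sec:meanproc}

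Let $\delta=(dne^\alpha/T)^{1/2}$ and $R=2(2n+1)\delta$.

\emph{Stage 1.} The first $n_1=\lfloor(1-\varepsilon)n\rfloor$ users run Algorithm~\ref{alg:red}, with their sample means as estimates. The underlying infinite-$T$ protocol is any with risk at most $2\Risk_{n_1,\infty,\alpha}$. Call the output $\check\theta$. The remaining users are divided evenly among the $d$ co-ordinates.

\emph{Stage 2.} For co-ordinate $j$, start with $I=[\check\theta_j-R,\check\theta_j+R]\cap[-1,1]$. While $|I|>8/\sqrt T$, ask $\lceil\log^2n\rceil$ new users to report, by randomised response, whether the $j$-th co-ordinate of their sample mean exceeds the midpoint of $I$. Remove the lowest quarter of $I$ if a majority says yes, and the highest quarter otherwise.

\emph{Stage 3.} Let $x_0$ be the midpoint of $I$, and put
\[
k=\lceil T(2+x_0)/4\rceil\in[T],\qquad F(x)=\mathbb P\{\mathrm{Bin}(T,(2+x)/4)\ge k\}.
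\]
Each remaining user replaces each value $X_j$ by an independent Bernoulli variable of mean $(2+X_j)/4$. The user then reports by randomised response whether these sum to at least $k$. The debiased average $\hat F$ of the reports has mean $F(\theta_j)$. Let $\hat\theta_j$ minimise $|F(x)-\hat F|$ over $x\in I$. Finally, project $\hat\theta$ onto $\Theta$.

Localising and then inverting a distribution function is a known device; see \citet{Joseph} for Gaussian data and \citet{ALS} for discrete data. The new step is Stage~1.

\subsection{Discussion}

Theorem~\ref{thm:red} is not specific to means. Take any $d$-regular model with a non-private estimator of mean squared error $O(1/T)$. Choosing $\eta=e^{-\alpha}/n$ and using Markov's inequality gives
\[
\Risk_{n,T,\alpha}\le C\bigl(n^3/T+\Risk_{n,\infty,\alpha}\bigr).
\]
The exponents of Theorem~\ref{thm:inf} are therefore attained as soon as $T$ reaches the corresponding exponential size. This covers discrete distributions and sparse means in fixed dimension.

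\section{Conclusions}

For $\alpha\le\alpha_d$, we have determined the exponential rate of the user-level risk for means at every $T$, and the location of the phase transition. We have also shown that the same formula cannot hold for all $\alpha$, and have found the leading behaviour as $\alpha\to\infty$.

For $\alpha>\alpha_d$ we give bounds on the exponent, and we do not prove an exact value or the existence of the limit. The factor $e^{o(n)}$ is not identified. Our results fix $d$ and $\alpha$, so they do not replace the bounds of \citet{KBY} when these grow with $n$, nor their non-parametric rates.

\appendix
\section*{Appendices}
Appendices~\ref{app:inf} and~\ref{app:fin} prove the results of Sections~\ref{sec:inf} and~\ref{sec:fin}. Appendix~\ref{app:aux} derives the closed form \eqref{eq:E} and verifies condition \eqref{eq:cond}.

\section{Proofs of Results in Section~\ref{sec:inf}}\label{app:inf}

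Part (i) of Theorem~\ref{thm:inf} follows from part (ii), Proposition~\ref{prop:tree} and Lemma~\ref{lem:high}. Part (iii) follows from Proposition~\ref{prop:zoom}, and from Proposition~\ref{prop:tree} with Lemma~\ref{lem:low}.

\subsection{Proof of Theorem~\ref{thm:inf}(ii)}

We take jointly measurable densities of the kernels $Q_i$ with respect to their values at a fixed $\theta_0$. Let $\ell_i(\theta)$ be the resulting likelihood of $Z_{1:i}$, and let $\E_0$ denote expectation under $\theta_0$. Fix a prior. By privacy and Fubini's theorem, for almost every output, the density of $Q_i$ is a function of $\theta$ whose essential supremum is at most $e^\alpha$ times its essential infimum.

\medskip\noindent\textbf{Step 1: The exponent $E$.}
If a random variable $W$ takes values in $[b,be^\alpha]$, then
\begin{equation}\label{eq:specht}
(\E W^s)^{1/s}\ge e^{-E}\,\E W,
\end{equation}
an inequality of the type studied by \citet{Specht}. To see this, take $b=1$ and write $\E W=e^{K_p(1)}$. Concavity of $w\mapsto w^s$ then gives $\E W^s\ge e^{K_p(s)}$.

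Use the prior $\mu$, and let $N_i=(\int\ell_i^s\,d\mu)^{1/s}$. Apply \eqref{eq:specht} to the density of $Q_i$, with $\theta$ drawn from the law proportional to $\ell_{i-1}^s\,d\mu$. Since that density has $\E_0$-mean one for each $\theta$, we get $\E_0(N_i\mid Z_{1:i-1})\ge e^{-E}N_{i-1}$. Hence $\E_0N_n\ge e^{-nE}$.

For $\delta\le1$, put $\omega(\theta)=\rho(\hat\theta,\theta)^2+\delta^2$. H\"older's inequality gives
\[
N_n\le\Bigl(\int\ell_n\omega\,d\mu\Bigr)\Bigl(\int\omega^{-d/2}\,d\mu\Bigr)^{r}\le C\{1+\log(1/\delta)\}^r\int\ell_n\omega\,d\mu,
\]
where the last step sums over dyadic shells around $\hat\theta$. Taking expectations with $\delta=e^{-nE}$, the Bayes risk is at least $cn^{-r}e^{-nE}-e^{-2nE}$. This proves the first bound for large $n$. The finitely many other $n$ are covered by Step~2.

\medskip\noindent\textbf{Step 2: The exponent $\alpha\beta$.}
Consider all pairs $(\pi,a)$, where $\pi$ is a prior with $\pi(\B(x,\Delta))\le a\Delta^d$ for all $x$ and $\Delta$. Let $b_n$ be the infimum, over these pairs and over protocols with $n$ users, of $a^r$ times the Bayes risk. The pair $(\mu,A)$ gives $\Risk_{n,\infty,\alpha}\ge A^{-r}b_n$. For every pair and every $x\in\Theta$,
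\begin{equation}\label{eq:b0}
a^r\int\rho(x,\theta)^2\,d\pi(\theta)\ge a^r\int_0^{a^{-r}}(1-ay^{d/2})\,dy=s,
\end{equation}
so $b_0\ge s$.

Fix $0\le k<n$ and condition on the first $n-k$ outputs. The posterior $\pi'$ satisfies
\[
\Lambda e^{-(n-k)\alpha}\pi\le\pi'\le\Lambda\pi
\]
for some $\Lambda$ depending on these outputs. Let $h(\theta)$ be the conditional risk at $\theta$, and let $\mathcal B=a^r\int h\,d\pi'$. The pair $(\pi',\Lambda a)$ is admissible, so
\begin{equation}\label{eq:rec1}
\mathcal B\ge\Lambda^{-r}b_k.
\end{equation}
The law of the last $k$ outputs changes by a factor of at most $e^{k\alpha}$ between any $\theta$ and $\theta'$. Hence $\rho(\theta,\theta')^2\le2h(\theta')+2e^{k\alpha}h(\theta)$. Integrating over $\theta\sim\pi'$ and $\theta'\sim\pi$ and using \eqref{eq:b0}, we obtain
\[
s\le2\bigl\{e^{(n-k)\alpha}/\Lambda+e^{k\alpha}\bigr\}\mathcal B.
\]
So either $\mathcal B\ge(s/4)e^{-k\alpha}$ or $\mathcal B\ge(s/4)\Lambda e^{-(n-k)\alpha}$. In the second case, \eqref{eq:rec1} eliminates $\Lambda$. It follows that
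\[
b_n\ge\min\Bigl\{\tfrac s4e^{-k\alpha},\ \bigl[(\tfrac s4)^re^{-r(n-k)\alpha}b_k\bigr]^s\Bigr\}.
\]

We show by induction that $b_n\ge c_0e^{-n\alpha\beta}$, where $c_0=se^{-\alpha}/4$. Take $k=\lfloor\beta n\rfloor$. The first term of the minimum is then large enough. For the second, \eqref{eq:ident} gives
\[
r(n-k)+\beta k\le rn-(r-\beta)(\beta n-1)\le(1+r)\beta n+r.
\]
The second term is therefore at least $[c_0^{1+r}e^{-(1+r)\alpha\beta n}]^s=c_0e^{-n\alpha\beta}$, as required.

\medskip\noindent\textbf{Step 3: Comparison.}
By \eqref{eq:E},
\[
E\ge\alpha t-\log(1+r)-r\log D\ge\alpha t-r\log(eD).
\]
The quadratic in \eqref{eq:ident} takes the value $-rt^2$ at $t$. Hence
\[
t-\beta=\frac{rt^2}{1+2r-t-\beta}\ge\frac{rt^2}{1+2r},
\]
and $E>\alpha\beta$ whenever $\alpha>(1+2r)D^2\log(eD)$.\qed

\subsection{Proof of Proposition~\ref{prop:tree}}

We write $\varphi=\varphi_p$. The proof constructs a quantity $V$ that dominates a power of the loss and whose expectation contracts by almost $e^{-E_p}$ with each user.

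\medskip\noindent\textbf{Step 1: Constants and invariants.}
Let $c_1=e^{\alpha(2+u)\nu}$. A vote or check changes each $q_j$ and $Y$ by a factor in $[e^{-\alpha},e^\alpha]$, and changes $S$ by a factor in $[e^{-\alpha(1+u)},e^{\alpha(1+u)}]$. It therefore multiplies each of $(YS)^{\nu-1}$ and $Y/S^\nu$ by at most $c_1$.

Fix $\kappa\in(0,1)$ and set $L=24c_1\Gamma/\kappa^2$. Since $\lambda<s$, we have $\nu>r$, so we can take $\Gamma$ large enough that
\begin{equation}\label{eq:const}
6L^r\Gamma^{-\nu}\le\kappa\qquad\text{and}\qquad L^u\ge4 .
\end{equation}
None of these constants depends on $M$. The following hold at all times.
\begin{enumerate}
\item[(a)] Every node has $S\ge B\ge1$, $q_j\le e^\alpha LM$ and $Y\le c_1\Gamma S^\nu$.
\item[(b)] Every node off the path from the root to the pointer has $Y\ge\Gamma S^\nu$.
\item[(c)] Every node with a visited child has $S\ge M^u$.
\end{enumerate}
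Properties (a) and (b) follow from the order of the rules. For (c), a descent increases $B$ by at least $q_j^u(1/2-L^{-u})\ge M^u$.

Only finitely many moves occur between two users. Indeed, a descent reduces the sum of $\lfloor q_j/M\rfloor$ over all nodes and children, and a retreat reduces either the depth or the root's $Y$.

\medskip\noindent\textbf{Step 2: The potential.}
For a node, and for $y\in\{0,\dots,M\}$ and $j\in[M]$, define
\[
\Pi_y=\prod_{i\in[M]\setminus\{y\}}\Bigl(1+\frac{q_i}M\Bigr),\qquad S_j=S+\frac{Mq_j^u}{M+q_j},\qquad H=1+\kappa(YS)^{\nu-1},
\]
\[
f_0=\Pi_0Y^{-\nu}SH,\qquad f_j=\Pi_jq_j^{-r}(\kappa+YS_jH).
\]
Note that $f_0=\Pi_0S^\nu Y^{-1}\{(YS)^{1-\nu}+\kappa\}$. In the initial state, $f_0\le6/\Gamma$, and $f_j\le f^*$ for a constant $f^*$ not depending on $M$. Put
\[
F_0=c_1\Gamma f_0/\kappa,\qquad F_j=f_j/f^*.
\]
By (a), $F_0\ge1$ at all times. In the initial state, $F_0\le6c_1/\kappa$ and $F_j\le1$.

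Fix $\theta$. Let $V$ be the product of $F_y$ over all visited nodes, where $y$ is the label of $\theta$ at the node. Initially only the root is visited, so $V\le1$.

\medskip\noindent\textbf{Step 3: Retreats and descents do not increase $V$.}
Suppose that $Y$ is divided by $\Gamma$ at a node with $Y\ge\Gamma S^\nu$. Afterwards $YS\ge1$, so that
\[
H\le2(YS)^{\nu-1}\qquad\text{and}\qquad\kappa+YS_jH\le3YS_j(YS)^{\nu-1}.
\]
Beforehand, $H\ge\kappa(YS)^{\nu-1}$. Thus $f_0$ is multiplied by at most $2\Gamma/\kappa$, and each $f_j$ by at most $3\Gamma^{-\nu}/\kappa\le1$. This deals with a retreat at the root, whose label is never $0$. Other retreats do not change $V$.

Now consider a descent to child $j$. By (b), the bounds just obtained apply to the child.

If the label $y$ at the parent is not $j$, then the child has label $0$. At the parent only $\Pi_y$ changes, by a factor of at most $2/L$. Allowing for a first visit to the child, $V$ is multiplied by at most
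\[
(2/L)(2\Gamma/\kappa)(6c_1/\kappa)=1.
\]

If the label at the parent is $j$, then the child has a non-zero label. The new value of $q_j$ is at least $M$, so the new $S_j$ is at most $2S$. The parent's $f_j$ is therefore multiplied by at most $2L^r$. By \eqref{eq:const}, $V$ is multiplied by at most $6L^r\Gamma^{-\nu}/\kappa\le1$.

\medskip\noindent\textbf{Step 4: Each user contracts $V$.}
Primes denote values after the response. We claim that, conditionally on the past,
\begin{equation}\label{eq:drift}
\E f_y'\le(1+\kappa c_1)e^{-E_p}f_y,
\end{equation}
where $y$ is the label at the current node.

\emph{Votes.} Since $YS\le1$, we have $H'\le1+\kappa c_1$, while $H\ge1$. It suffices to show that $f_y$, with $H$ replaced by $1$, contracts by $e^{-E_p}$. The bit $W_y$ has density $e^{-E_p}\xi^{1+r}$ with respect to the law of the other bits. Therefore
\[
\E\,\xi(W_i)^w=\varphi(w)\quad(i\ne y),\qquad\E\,\xi(W_y)^w=e^{-E_p}\varphi(1+r+w).
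\]
Here $\varphi(1)=1$ and $\varphi(1+u)\ge1$. In particular, the factors $1+q_i/M$ with $i\ne y$ are independent and keep their means.

For $y=0$, we use the identity
\[
\Pi_0S=B\Pi_0+\sum_{i=1}^M\frac{q_i^{1+u}}M\Pi_i .
\]
The mean of this expression grows by a factor of at most $\varphi(1+u)$. Independently, the mean of $Y^{-\nu}$ is multiplied by $e^{-E_p}\varphi(\lambda/s)$. By \eqref{eq:cond}, the product of these factors is at most $e^{-E_p}$.

For $y=j$, the mean of $\kappa\Pi_jq_j^{-r}$ is multiplied by $e^{-E_p}$. Also,
\[
\Pi_jq_j^{-r}S_j=q_j^{-r}\Bigl\{B\Pi_j+\sum_{i\ne j}\frac{q_i^{1+u}}M\prod_{k\ne i,j}\Bigl(1+\frac{q_k}M\Bigr)\Bigr\}+q_j^{u-r}\Pi_j .
\]
The mean of each term is multiplied by at most $e^{-E_p}\varphi(1+u)$. Independently, the mean of $Y$ is multiplied by $\varphi(\lambda/s)$. Again \eqref{eq:cond} applies.

\emph{Checks.} Only $Y$ changes. We have
\[
\E(Y'/Y)^w=\frac{e^{\alpha\lambda}+e^{\alpha(1-\lambda)}}{1+e^\alpha}=e^{-J(\lambda)}\le e^{-E_p}
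\]
for $w\in\{1,\nu\}$ if $y\ne0$, and for $w\in\{-1,-\nu\}$ if $y=0$. Now $f_0$ is a positive combination of $Y^{-1}$ and $Y^{-\nu}$. Likewise $f_j$ is a positive combination of $Y$ and $Y^\nu$, plus the term $\kappa\Pi_jq_j^{-r}$. That term is at most $\kappa f_j$, because $YS_j\ge YS>1$. Since $e^{E_p}\le e^\alpha\le c_1$, the claim \eqref{eq:drift} follows.

Steps 3 and 4 show that, at the end, $\E V\le\{(1+\kappa c_1)e^{-E_p}\}^n$.

\medskip\noindent\textbf{Step 5: The potential dominates the loss.}
Let $h$ be the depth of the deepest node on the pointer's path whose cell contains $\theta$. Then $\rho(\hat\theta,\theta)\le2m^{-h}\diam\Theta$.

Nodes with label $0$ contribute at least $1$ to $V$. The visited nodes with non-zero labels form a path from the root. By (a), each contributes at least $c_2M^{-r}$, where $c_2=\kappa(e^\alpha L)^{-r}/f^*$. Exactly $h+1$ of them lie on the pointer's path. All the others, except the deepest, have a visited child. For such a node, (b) and (c) give
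\[
F_j\ge c_2M^{-r}(YS)^\nu\ge c_2M^{u\nu(1+\nu)-r}.
\]
The exponent is positive, because $\nu(1+\nu)=(1-\lambda)/\lambda^2$.

Choose $m$ so large that the last bound is at least $1$ and that $c_2M^{-r}\ge m^{-2(1+\kappa)}$. Then $V\ge m^{-2(1+\kappa)(h+2)}$, so $\rho(\hat\theta,\theta)^{2(1+\kappa)}\le CV$. By Jensen's inequality, uniformly in $\theta$,
\[
\E\,\rho(\hat\theta,\theta)^2\le C\{(1+\kappa c_1)e^{-E_p}\}^{n/(1+\kappa)}.
\]
Since $c_1$ does not depend on $\kappa$, letting $\kappa\to0$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:zoom}}

For a state $(x,R)$, let
\[
V=R^{-2\gamma}\{R\vee\rho(\theta,x)\}^{2+2\gamma}.
\]
Then $V\ge\rho(\theta,x)^2$, and initially $V=(\diam\Theta)^2$. Write $V'$ for the value at an option. We have $R_k<2^kR$ for $k<k^*$, and $2^{k^*}R\le R_{k^*}\le2^{k^*+1}R$.

Suppose that the user's choice has level $k$. Then $V\ge2^{(k-1)(2+2\gamma)}R^2\ge m^2R_k^2/16$. If the chosen ball contains $\theta$, then $V'=R_k^2\le16V/m^2$. If it does not, then $k=k^*$ and $V'/V=(R/R_{k^*})^{2\gamma}\le m^{-2}$.

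Any option $(x',R_k)$ has $R_k\vee\rho(\theta,x')\le2^{k+1}\{R\vee\rho(\theta,x)\}$. By \eqref{eq:ident}, it therefore has
\[
V'/V\le16\cdot2^{k(2+2\gamma)}(R/R_k)^{2\gamma}=16\,m^{2\gamma}2^{2k(1-\gamma^2)}=16\,m^{2\gamma}2^{kd\gamma}.
\]
There are at most $A'(2m2^{-k\gamma})^d$ options of level $k$. Each option other than the user's choice is reported with probability at most $e^{-\alpha}$. Hence
\[
\E V'/V\le16m^{-2}+16\cdot2^dA'(k^*+1)e^{-\alpha}m^{d+2\gamma}.
\]
By \eqref{eq:ident}, $m^{d+2\gamma+2}=e^\alpha$. Also $m^{-2}=e^{-\alpha\beta}$ and $k^*\le1+\alpha$. The right-hand side is thus at most $C_\Theta(1+\alpha)e^{-\alpha\beta}$, and the result follows by iteration.\qed

\section{Proofs of Results in Section~\ref{sec:fin}}\label{app:fin}

\subsection{Proof of Theorem~\ref{thm:red}}

Each output of Algorithm~\ref{alg:red} is drawn from $Q_i(\cdot\mid x_i,z_{1:i-1})$ for some $x_i\in\Theta$, so the procedure is $\alpha$-LDP at the user level. By definition, for every $x$ and every history,
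\begin{equation}\label{eq:mart}
U_{i-1}(x)=\int U_i(x)\,Q_i(dz_i\mid x,z_{1:i-1}).
\end{equation}
Fix $P$, write $\theta=\theta(P)$, and let
\[
V_i=\min\bigl\{U_i(x):x\in\mathcal N\cap\B(\theta,(2i+1)\delta)\bigr\}.
\]
Then $V_0\le\bar R$, and $V_n\ge\Phi(\{\rho(\hat\theta,\theta)-(2n+1)\delta\}_+)$.

Condition on $Z_{1:i-1}$ and $\tilde\theta_i$, and let $x^*$ attain $V_{i-1}$. If $\rho(\tilde\theta_i,\theta)\le\delta$, then
\[
\B(\theta,(2i-1)\delta)\subseteq\B(\tilde\theta_i,2i\delta)\subseteq\B(\theta,(2i+1)\delta).
\]
The second inclusion gives $V_i\le U_i(x_i)$, and the first gives $U_{i-1}(x_i)\le U_{i-1}(x^*)$. By \eqref{eq:mart}, the conditional mean of $V_i$ is at most $V_{i-1}$.

If instead $\rho(\tilde\theta_i,\theta)>\delta$, we use $V_i\le U_i(x^*)$ and $Q_i(\cdot\mid x_i,z_{1:i-1})\le e^\alpha Q_i(\cdot\mid x^*,z_{1:i-1})$. The conditional mean of $V_i$ is then at most $e^\alpha V_{i-1}$.

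Since $\tilde\theta_i$ is independent of $Z_{1:i-1}$, we conclude that $\E V_i\le\{1+\eta(e^\alpha-1)\}\E V_{i-1}$.\qed

\subsection{Proof of Theorem~\ref{thm:mean}}

\noindent\textbf{The lower bound.}
Both classes contain all point masses on $\Theta$, so $\Risk_{n,T,\alpha}\ge\Risk_{n,\infty,\alpha}$. The bound $c/(nT)$ holds even without privacy. It follows from Le Cam's two-point method, applied to two distributions on $\{\pm(1,0,\dots,0)\}$ whose means are $\pm((4\sqrt{nT})^{-1},0,\dots,0)$.

\medskip\noindent\textbf{The upper bound.}
The risk is bounded and $\Risk_{n_1,\infty,\alpha}>0$, so we may assume that $n$ exceeds a constant. We analyse the procedure of Section~\ref{sec:meanproc}. The final projection does not increase the error, and we ignore it.

By Markov's inequality, a user's sample mean is further than $\delta$ from $\theta$ with probability at most $\eta=e^{-\alpha}/n$. Theorem~\ref{thm:red} gives
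\[
\E(\|\check\theta-\theta\|_2-R/2)_+^2\le2e\,\Risk_{n_1,\infty,\alpha}.
\]
We always have $\|\hat\theta-\check\theta\|_2\le R\sqrt d$. The event $\{\|\check\theta-\theta\|_2>R\}$ therefore contributes at most $C\Risk_{n_1,\infty,\alpha}$ to the risk. On its complement, each $\theta_j$ lies in its initial interval.

Since $R\le Cn^{3/2}/\sqrt T$, Stage~2 has $O(\log n)$ rounds and uses $O(\log^3n)$ users. Suppose that $\theta_j$ is in an outer quarter of $I$. By Chebyshev's inequality, a sample mean falls on the wrong side of the midpoint with probability at most $16/(T|I|^2)\le1/4$. By Hoeffding's inequality, that quarter is removed with probability at most $e^{-c\log^2n}$. The event that $\theta_j$ is ever removed thus contributes at most
\[
CR^2(\log n)\,e^{-c\log^2n}\le C/(nT).
\]

Otherwise $\theta_j\in I$ at the start of Stage~3, and at least $cn$ users remain for this co-ordinate. For $x\in I$, put $\varpi=(2+x)/4\in[1/4,3/4]$. Then $|k-T\varpi|\le\sqrt T+1$, and Stirling's formula gives
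\[
F'(x)=\frac T4\,\mathbb P\{\mathrm{Bin}(T-1,\varpi)=k-1\}\ge c\sqrt T .
\]
The estimate $\hat F$ is unbiased with variance at most $C/n$, and $|F(\hat\theta_j)-F(\theta_j)|\le2|\hat F-F(\theta_j)|$. The conditional mean squared error of $\hat\theta_j$ is therefore at most $C/(nT)$. Summing over $j$ completes the proof.\qed

\section{Auxiliary Technical Details}\label{app:aux}

We write $K=K_p$, $g(w)=K(w)/w$ and $p_w=pe^{\alpha w-K(w)}$. Then
\[
K'(w)=\alpha p_w,\qquad K''(w)=\alpha^2p_w(1-p_w),\qquad E_p=g(1)-g(s),\qquad\log\varphi_p(w)=sw\{g(sw)-g(s)\}.
\]
For $0<v<w$, we have $g(w)-g(v)=\int_0^1\{K'(wx)-K'(vx)\}\,dx$. Hence
\begin{equation}\label{eq:g}
\frac{w-v}2\min_{[0,w]}K''\le g(w)-g(v)\le\frac{(w-v)\alpha^2}8,\qquad\text{and in particular}\quad E_p\le\frac{\alpha^2t}8 .
\end{equation}
The function $\log\varphi_p$ is convex, vanishes at $1$ and equals $E_p$ at $1+r$. So $\log\varphi_p(1+u)\le uE_p/r$ for $u\le r$. Taking $u$ just above $r\lambda^2/(1-\lambda)$, we see that the second condition in \eqref{eq:cond} follows from
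\begin{equation}\label{eq:simple}
\frac{\lambda}{1-\lambda}E_p<g(s)-g(\lambda),\qquad\text{or equivalently}\qquad\frac{E_p}{1-\lambda}<g(1)-g(\lambda).
\end{equation}

The function $p\mapsto E_p$ vanishes at $0$ and $1$ and is positive in between. Its critical points solve $p_s-p=s(p_1-p)$, where $p_1$ is $p_w$ at $w=1$. The only solution in $(0,1)$ is
\begin{equation}\label{eq:p}
p=\frac1r\Bigl(\frac1{e^{\alpha s}-1}-\frac{1+r}{e^\alpha-1}\Bigr),\qquad\text{for which}\quad e^{K(s)}=\frac{1-e^{-\alpha t}}{t(1-e^{-\alpha})},\quad e^{K(1)}=\frac{e^{\alpha t}-1}{r(1-e^{-\alpha s})}.
\end{equation}
This gives \eqref{eq:E}.

\begin{lemma}\label{lem:high}
If $\alpha\le\alpha_d$, then the hypotheses of Proposition~\ref{prop:tree} hold with $p$ as in \eqref{eq:p}, for which $E_p=E$.
\end{lemma}

\begin{proof}
Take $\lambda=0.24$ for $d=1$, $\lambda=1/4$ for $2\le d\le5$, and $\lambda=t$ for $d\ge6$.

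We first bound $p$. The function $\chi(x)=(e^x-1)^{-1}-1/x+1/2$ is increasing, with $0\le\chi(x)\le x/12$. Since $p=1/2+\{\chi(\alpha s)-\chi(\alpha)/s\}/r$, we have
\begin{equation}\label{eq:pbound}
1/2-\alpha/(12t)\le p\le1/2 .
\end{equation}
If $d\ge6$ and $\alpha\ge6$, then \eqref{eq:p} gives $e^{K(s)}\ge(1-e^{-\alpha t})/t\ge4(1-e^{-3/2})>e$. Also $K(1)\le K(s)+\alpha t$. In this case, therefore,
\begin{equation}\label{eq:Ebig}
E\le\alpha t-(t/s)K(s)\le t(\alpha-1).
\end{equation}

\medskip\noindent\textbf{Step 1: The condition $J(\lambda)\ge E$.}
We have $J(\lambda)=\int_{\alpha/2-\alpha\lambda}^{\alpha/2}\tanh y\,dy$, so $J(\lambda)/\alpha^2$ decreases in $\alpha$. For $d\le5$ it suffices, by \eqref{eq:g}, to check that $J(\lambda)\ge d^2/(4d+8)$ at $\alpha=d$:
\[
\begin{array}{c|ccccc}
d&1&2&3&4&5\\\hline
J(\lambda)\ge&0.086&0.31&0.59&0.89&1.17\\
d^2/(4d+8)\le&0.084&0.25&0.45&0.67&0.90
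\end{array}
\]
For $d\ge6$, we have $J(t)\ge\alpha t\tanh(\alpha/4)$. If $\alpha\le6$, this is at least $\alpha^2t/8$, by concavity of $\tanh$. If $\alpha\ge6$, it is at least $t(\alpha-2\alpha e^{-\alpha/2})\ge t(\alpha-1)$. Now use \eqref{eq:g} and \eqref{eq:Ebig} respectively.

\medskip\noindent\textbf{Step 2: The second condition for $d=1$.}
Take $u=0.152>2\lambda^2/(1-\lambda)$, so that $s(1+u)=0.384$. By \eqref{eq:pbound}, $p_w\in[3/8,7/12]$ for $w\in[0,1/3]$, so $K''\ge(15/16)\alpha^2/4$ there. By \eqref{eq:g},
\[
\log\{\varphi_p(1+u)\varphi_p(\lambda/s)\}\le\frac{\alpha^2}8\Bigl\{0.384\Bigl(0.384-\frac13\Bigr)-\frac{15}{16}\cdot0.24\Bigl(\frac13-0.24\Bigr)\Bigr\}\le\frac{\alpha^2}8(0.0195-0.021)<0 .
\]

\medskip\noindent\textbf{Step 3: Condition \eqref{eq:simple} for $d\ge2$ and $\alpha\le d$.}
We first show that $p_s\ge1/2$. The critical point equation says that $K''$ has the same average on $[0,s]$ and on $[s,1]$. Suppose that $p_s<1/2$. Then $K''$ increases on $[0,s]$, and $K''(s+w)>K''(s-w)$ for all $w>0$. Since $t\le s$, the average on $[s,1]$ would be the larger, which is a contradiction.

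Let $y=e^{\alpha s/2}$ and $a=\alpha s/4$. As $p\le1/2\le p_s$, the odds $o=p/(1-p)$ lie in $[y^{-2},1]$. On this interval $o/(1+oy)^2\ge(1+y)^{-2}$. Using $\lambda\le s/2$, we get
\[
s\{g(s)-g(\lambda)\}\ge K(s)-2K(s/2)=\log\Bigl\{1+\frac{o(y-1)^2}{(1+oy)^2}\Bigr\}\ge\log(1+\tanh^2a)\ge\frac{a^2}{1+2a^2}.
\]
It remains to compare this with $s\lambda E/(1-\lambda)$, which we bound by \eqref{eq:g}.

For $2\le d\le5$, that quantity is at most $4a^2/(3d)$. We need $4(1+2a^2)<3d$, which holds in each of the four cases because $a\le d^2/(4d+8)$.

For $d\ge6$, it is at most $8a^2/d^2$. We need $8+\alpha^2s^2<d^2$, which holds because $d^2(1-s^2)\ge15$.

\medskip\noindent\textbf{Step 4: Condition \eqref{eq:simple} for $d\ge6$ and $d\le\alpha\le D^2\log D$.}
We need $tE<K(s)-(s/t)K(t)$. By \eqref{eq:p}, $p(e^{\alpha s}-1)\le s/t$. Hence
\[
K(t)\le p(e^{\alpha t}-1)\le(s/t)e^{-\alpha(s-t)}\le(d/2)e^{-\alpha/2}.
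\]
By \eqref{eq:Ebig}, it suffices to prove that
\[
G(\alpha)=\Bigl(1+\frac{t^2}s\Bigr)\log\frac{1-e^{-\alpha t}}t-\alpha t^2-\frac{d^2}4e^{-\alpha/2}
\]
is positive. This function is concave in $\alpha$, so we check the two endpoints. Since $D\ge4$,
\[
G(d)\ge1-\tfrac38-9e^{-3}>0,\qquad G(D^2\log D)\ge D^{-2}-2D^{-4}-D^{-6}>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:low}
If $d\ge3$ and $\alpha\ge6\log(3/\beta)$, then the hypotheses of Proposition~\ref{prop:tree} hold with $\lambda=\beta$ and some $p$ for which $E_p\ge\alpha\beta-8e^{-(\gamma-t)\alpha}$.
\end{lemma}

\begin{proof}
Here $\gamma\le1/2$, $\beta\le1/3$ and $s\ge3/5$. Let $\epsilon=3e^{-\alpha(1-\beta-\gamma)}/\beta\le1$, and choose $p\in(0,1)$ so that $K(1)=\alpha\gamma+\epsilon$. Then
\[
0\le K(s)-\{K(1)-\alpha t\}\le e^{\alpha t-K(1)}\le e^{-(\gamma-t)\alpha}.
\]
Since $r\{\alpha-K(1)\}=\alpha\beta-r\epsilon$ by \eqref{eq:ident}, it follows that
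\[
\alpha\beta-r\epsilon-s^{-1}e^{-(\gamma-t)\alpha}\le E_p\le\alpha\beta-r\epsilon .
\]
We have $r/\beta\le2$ and $1-\beta-\gamma\ge\gamma-t$, so $r\epsilon\le6e^{-(\gamma-t)\alpha}$. This gives the stated bound on $E_p$.

Next, $J(\beta)\ge\alpha\beta-e^{-\alpha(1-2\beta)}\ge\alpha\beta-r\epsilon\ge E_p$. Finally,
\[
K(\beta)\le p(e^{\alpha\beta}-1)\le e^{K(1)-\alpha(1-\beta)}=\beta\epsilon e^\epsilon/3<\beta\epsilon .
\]
Thus $g(1)-g(\beta)>\alpha\gamma=\alpha\beta/(1-\beta)\ge E_p/(1-\beta)$, which is \eqref{eq:simple}.
\end{proof}

\end{document}
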